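\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\bn}{\overline{\nabla}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Obata theorem for $\sigma_k$-flat hemispheres]{A short proof of the Obata theorem for $\sigma_k$-flat hemispheres with constant boundary $\mathcal B_k$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen-Wei that an admissible $\sigma_k$-flat conformal metric on the hemisphere with positive constant boundary $\mathcal B_k$-curvature is flat. The Obata-Escobar argument and its interior estimates are replaced by a Pohozaev identity and a comparison of two functions of one variable.
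\end{abstract}
\maketitle

\section{Introduction}

Obata \cite{Obata} proved that a conformal metric of constant scalar curvature on the sphere is round. Viaclovsky \cite{Viaclovsky} extended this to the $\sigma_k$-curvatures, and Escobar \cite{Escobar} to the hemisphere with constant boundary mean curvature. This note concerns the $\sigma_k$ version of the scalar-flat case of Escobar's theorem.

We begin with the notation. For a symmetric matrix $B$, let $\sigma_j(B)$ be the $j$th elementary symmetric function of its eigenvalues, with $\sigma_0=1$, and put
\[
\Gamma_k^+=\{B\mid \sigma_j(B)>0 \text{ for } 1\le j\le k\}.
\]
Let $n\ge2$, and let $g$ be conformal to the round metric on the closed hemisphere $\mathbb S^{n+1}_+$. Its Schouten tensor is
\[
A_g=\frac1{n-1}\Big(\mathrm{Ric}_g-\frac{R_g}{2n}g\Big).
\]
We use $g$ to regard symmetric $2$-tensors as endomorphisms, and write $g\in\overline{\mathcal C_k^+}$ if $A_g\in\overline{\Gamma_k^+}$ at every point. This forces $k\le n+1$, since otherwise the cone is empty.

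The boundary $\Sn$ is umbilic. Let $\bar g$ be its induced metric, $\nu_g$ its outward unit normal, $H_g$ the average of its principal curvatures, and $A_g^\top$ the tangential part of $A_g$. In this setting the boundary curvature that S.~Chen \cite{Chen} associated to $\sigma_k$ is (see \cite{CaseWang})
\begin{equation}\label{eq:Bk}
\mathcal B_k^g=\sum_{j=0}^{k-1}\frac{(n-j)!}{(n+1-k)!\,(2k-2j-1)!!}\,H_g^{2k-2j-1}\sigma_j(A_g^\top).
\end{equation}

When $\sigma_k(A_g)$ is a positive constant, Liouville theorems for constant $\mathcal B_k^g$ are due to Wei \cite{Wei} and Chu-Li-Li \cite{ChuLiLi}. When $\sigma_k(A_g)=0$, Case-Wang \cite[Theorem 1.2]{CaseWang} proved rigidity provided that $\sup H_g\le(k+1)\inf H_g$; see also \cite{CaseWangJMS}. This restriction was removed by Wu \cite{Wu} for $k=2$, $n\ge3$, and independently by Chen-Wei \cite{ChenWei} for general $k$. Our purpose is to give a simpler proof of the latter result.

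\begin{thm}[Chen-Wei \cite{ChenWei}]\label{thm:main}
Let $k\ge2$, and let $g\in\overline{\mathcal C_k^+}$ be a smooth conformal metric on $\mathbb S^{n+1}_+$ such that
\begin{equation}\label{eq:main}
\begin{cases}
\sigma_k(A_g)=0&\quad\text{in }\ \mathbb S^{n+1}_+,\\
\mathcal B_k^g=c_0&\quad\text{on }\ \Sn
\end{cases}
\end{equation}
for a constant $c_0>0$. Then $g$ is flat and $\bar g$ is round.
\end{thm}

The proof in \cite{ChenWei} starts from the Obata-Escobar identity of Case-Wang. The boundary term of unknown sign is moved into the interior by an auxiliary function built from the hyperbolic metric. It is estimated there by a matrix inequality and a degenerate elliptic equation for that function. None of these steps is needed below.

Write $\bar g=u^2g_{\Sn}$, and define on $\Sn$
\begin{equation}\label{eq:defs}
\bar A=A_g^\top+\frac{H_g^2}2I,\qquad
p=\frac{1+|\mathrm du|_{\bar g}^2}{2u}>0,\qquad
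P(t)=\frac{\sigma_{k-1}(2\bar A-t^2I)}{\binom n{k-1}}.
\end{equation}
After a scaling, the boundary condition says that $P$ has the same integral over $[0,H_g]$ as $(1-t^2)^{k-1}$ has over $[0,1]$. These two functions cross only once, so we can compare their values at $0$ and their first moments. This gives the three inequalities in
\begin{equation}\label{eq:chain}
\begin{aligned}
\frac12\int_{\Sn}u\ud\sigma_g
&\le\frac1n\int_{\Sn}u\,\sigma_1(\bar A)\ud\sigma_g
=\int_{\Sn}p\ud\sigma_g
\le\int_{\Sn}p\,P(0)\ud\sigma_g\\
&=k\int_{\Sn}u\int_0^{H_g}tP(t)\ud t\ud\sigma_g
\le\frac12\int_{\Sn}u\ud\sigma_g .
\end{aligned}
\end{equation}
The two equalities come from the divergence theorem. Theorem \ref{thm:main} is then read off from the equality case.

\medskip

The closest earlier argument is that of Wu \cite[Section 3]{Wu} for $k=2$. The idea of combining the flux identity \cite[Lemma 5.4]{CaseWang} with an integration by parts on the boundary appears there. Wu obtains the required sign by solving the boundary condition for $\sigma_1(A_g^\top)$ and factoring polynomials in $H_g$. For $k\ge3$ the boundary condition no longer determines the $\sigma_j(A_g^\top)$ in terms of $H_g$. The main new point here is Lemma \ref{lem:crossing}, which supplies the sign for all $k$ at once.

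\section{Preliminaries}

Stereographic projection identifies the hemisphere with the closed unit ball $\B\subset\R^{n+1}$ and fixes $\Sn$. We write $g=w^{-2}|\mathrm dx|^2$ and $u=1/w$, and drop the subscript $g$. The connections of $|\mathrm dx|^2$, $g$ and $\bar g$ are $D$, $\nabla$ and $\bn$. The Newton transformations of a symmetric $d\times d$ matrix $B$ are $T_0(B)=I$ and $T_j(B)=\sigma_j(B)I-BT_{j-1}(B)$.

The following standard facts will be used.
\begin{enumerate}[(a)]
\item (See \cite{Reilly,Viaclovsky}.) We have
\[
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\sigma_{j+1}(B+sI)=\tr T_j(B)=(d-j)\sigma_j(B)
\]
and $\tr(BT_j(B))=(j+1)\sigma_{j+1}(B)$. If $B$ is a Codazzi tensor, then $T_j(B)$ is divergence-free. On $\Sn$, the block decomposition of $A$ gives
\begin{equation}\label{eq:block}
T_j(A)\nu=\sigma_j(A^\top)\nu-T_{j-1}(A^\top)(A\nu)^\top .
\end{equation}

\item (See \cite{Garding,CNS}.) On $\Gamma_k^+$ the matrices $T_1,\dots,T_{k-1}$ are positive definite. Hence $A\in\overline{\Gamma_k^+}$ implies $A^\top\in\overline{\Gamma_{k-1}^+}$, by \eqref{eq:block}. For an $n\times n$ matrix $B\in\overline{\Gamma_{k-1}^+}$, put $\mu(B)=\big(\sigma_{k-1}(B)/\binom n{k-1}\big)^{1/(k-1)}$. If $s\ge0$, then $B+sI\in\overline{\Gamma_{k-1}^+}$, and the inequalities of G{\aa}rding and Maclaurin give
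\begin{equation}\label{eq:Garding}
\mu(B+sI)\ge\mu(B)+s,\qquad \mu(B)\le\frac1n\sigma_1(B).
\end{equation}

\item The tensor $A=wD^2w-\frac12|Dw|^2I$ is Codazzi, because $g$ is conformally flat. On $\Sn$ we have $x=u\nu$, $H=w-x\cdot Dw$ and $(A\nu)^\top=-\bn H$.

\item The tensor $\bar A$ is Codazzi on $(\Sn,\bar g)$, and
\begin{equation}\label{eq:Hess}
\bn^2u=pI-u\bar A .
\end{equation}
For $n\ge3$ this is familiar, since $\bar A$ is the Schouten tensor of $\bar g$. For every $n\ge2$, the first claim follows from (c) and
\[
\bn_\gamma\bar A_{\alpha\beta}=\nabla_\gamma A_{\alpha\beta}+H(H_\alpha\bar g_{\beta\gamma}+H_\beta\bar g_{\alpha\gamma}+H_\gamma\bar g_{\alpha\beta}).
\]
The second is the tangential part of the conformal transformation law $\nabla^2u=\frac{|\nabla u|^2}{2u}I-uA$, since $(\nabla^2u)^\top=\bn^2u+H(\pa_\nu u)I$ and $\pa_\nu u=Hu-1$.
\end{enumerate}

For $t\in\R$ put $A_t=\bar A-\frac12t^2I$. Then $A_0=\bar A$, $A_H=A^\top$, and
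\[
\sigma_{k-1}(A_t)=\kappa P(t),\qquad\text{where }\ \kappa=2^{1-k}\binom n{k-1}.
\]
A differentiated form of the next formula appears in Chu-Li-Li \cite[Section 3]{ChuLiLi}.

\begin{lem}\label{lem:Bk}
On $\Sn$ we have $\mathcal B_k^g=\kappa\int_0^HP(t)\ud t$.
\end{lem}

\begin{proof}
Since $A_t=A^\top+\frac12(H^2-t^2)I$,
\[
\sigma_{k-1}(A_t)=\sum_{j=0}^{k-1}\binom{n-j}{k-1-j}\Big(\frac{H^2-t^2}2\Big)^{k-1-j}\sigma_j(A^\top).
\]
Integrating with $\int_0^H\big(\frac{H^2-t^2}2\big)^i\ud t=\frac{i!}{(2i+1)!!}H^{2i+1}$ gives \eqref{eq:Bk}.
\end{proof}

For the Euclidean unit ball, $H=1$ and $P(t)=(1-t^2)^{k-1}$. We now compare with this model at a single boundary point.

\begin{lem}\label{lem:crossing}
Suppose that at a point of $\Sn$ we have $A^\top\in\overline{\Gamma_{k-1}^+}$, $H>0$ and
\begin{equation}\label{eq:mass}
\int_0^HP(t)\ud t=\int_0^1(1-t^2)^{k-1}\ud t .
\end{equation}
Then at that point
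\[
\sigma_1(\bar A)\ge\frac n2,\qquad P(0)\ge1,\qquad \int_0^HtP(t)\ud t\le\frac1{2k},
\]
and equality in the last inequality implies $H=1$.
\end{lem}

\begin{proof}
Let $Q(t)=\max\{1-t^2,0\}^{k-1}$. For $0\le t\le H$ we have $A_t\in\overline{\Gamma_{k-1}^+}$, and we may write
\[
P(t)=\big(\theta(t)-t^2\big)^{k-1},\qquad \theta(t):=\mu(2\bar A-t^2I)+t^2\ge t^2 .
\]
Thus $P\ge Q$ where $\theta\ge1$, and $P<Q$ where $\theta<1$. By \eqref{eq:Garding}, $\theta$ is nonincreasing on $[0,H]$.

If $\theta(0)<1$, then $P<Q$ on all of $[0,H]$, contrary to \eqref{eq:mass}. Hence $\mu(2\bar A)=\theta(0)\ge1$. This gives $P(0)\ge1$ and, by \eqref{eq:Garding}, $\sigma_1(\bar A)\ge n/2$.

Let $\tau$ be the largest $t\in[0,H]$ with $\theta(t)\ge1$. The function $F=P\mathbf 1_{[0,H]}-Q$ is nonnegative on $[0,\tau]$ and nonpositive on $(\tau,\infty)$, and $\int_0^\infty F\ud t=0$ by \eqref{eq:mass}. Therefore
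\[
\int_0^HtP(t)\ud t-\frac1{2k}=\int_0^\infty tF(t)\ud t=\int_0^\infty(t-\tau)F(t)\ud t\le0 .
\]
If equality holds, then $F=0$ almost everywhere. Now $P>0$ on $[0,H)$, because $\theta\ge\theta(H)\ge H^2$ there, while $Q$ is positive on $[0,1)$ and vanishes on $[1,\infty)$. So $H=1$.
\end{proof}

By (a) and (d), integrating $\dv_{\bar g}(T_{j-1}(\bar A)\bn u)$ over $\Sn$ gives the conformal analogue of the Minkowski formulas of Hsiung \cite{Hsiung}:
\begin{equation}\label{eq:Minkowski}
(n+1-j)\int_{\Sn}p\,\sigma_{j-1}(\bar A)\ud\sigma=j\int_{\Sn}u\,\sigma_j(\bar A)\ud\sigma,\qquad 1\le j\le n.
\end{equation}
The equation $\sigma_k(A)=0$ is used only through the following Pohozaev identity.

\begin{prop}\label{prop:Pohozaev}
If $2\le k\le n+1$ and $\sigma_k(A)=0$ in $\B$, then
\begin{equation}\label{eq:Pohozaev}
\int_{\Sn}p\,P(0)\ud\sigma=k\int_{\Sn}u\int_0^HtP(t)\ud t\ud\sigma .
\end{equation}
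\end{prop}

\begin{proof}[Proof for $k\le n$]
The tensor $T_k(A)$ is divergence-free and trace-free, and the position vector $x$ is a conformal Killing field. Hence $\dv_g(T_k(A)x)=0$. Since $x=u\nu$ on $\Sn$, the divergence theorem and \eqref{eq:block} give the flux identity of Case-Wang,
\[
\int_{\Sn}u\,\sigma_k(A^\top)\ud\sigma=0 .
\]
By (a), $\pa_t\sigma_k(A_t)=-(n+1-k)\kappa\,tP(t)$, so that
\[
\sigma_k(\bar A)=\sigma_k(A^\top)+(n+1-k)\kappa\int_0^HtP(t)\ud t .
\]
Insert this in \eqref{eq:Minkowski} with $j=k$, and divide by $(n+1-k)\kappa$.
\end{proof}

At the endpoint $k=n+1$ the tensor $T_k(A)$, on which both this argument and that of \cite{ChenWei} rest, vanishes identically. To include this case we use $T_{k-1}(A)$ instead. The computation is valid for every $k$, but is not needed when $k\le n$.

\begin{proof}[Proof for $k=n+1$]
Extend $H$ to $\B$ by $H=w-x\cdot Dw$. Define a vector field $Z$ and a skew-symmetric endomorphism $K$ by
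\[
Z=HDw+\tfrac12|Dw|^2x,\qquad K\xi=(Dw\cdot\xi)x-(x\cdot\xi)Dw .
\]
Then $DZ=(HI+K)D^2w+\frac12|Dw|^2I$ and $Z\cdot Dw=\frac12(w+H)|Dw|^2$. Hence
\begin{align*}
\nabla_\xi Z&=D_\xi Z-w^{-1}\big[(Z\cdot Dw)\xi+(\xi\cdot Dw)Z-(\xi\cdot Z)Dw\big]\\
&=w^{-1}(HI+K)A\xi .
\end{align*}
As $AT_{k-1}(A)$ is symmetric, $\dv_g(T_{k-1}(A)Z)=kw^{-1}H\sigma_k(A)=0$. So the flux $\Phi=\langle T_{k-1}(A)Z,\nu\rangle$ has integral zero over $\Sn$.

On $\Sn$ put $p_t=p-\frac12t^2u$. From $Dw=-\bn u+(w-H)x$ we get $Z=p_H\nu-H\bn u$, and then \eqref{eq:block} and (c) give
\[
\Phi=\kappa\,p_HP(H)-H\langle T_{k-2}(A^\top)\bn u,\bn H\rangle .
\]
For each fixed $t$, the tensor $A_t$ is Codazzi and $\bn^2u=p_tI-uA_t$. Thus, by (a),
\begin{align*}
t\dv_{\bar g}\big(T_{k-2}(A_t)\bn u\big)
&=t\,p_t\tr T_{k-2}(A_t)-(k-1)\,t\,u\,\sigma_{k-1}(A_t)\\
&=-\kappa\,\pa_t\big(p_tP(t)\big)-\kappa\,k\,u\,tP(t).
\end{align*}
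Integrating in $t$, and accounting for the variable upper limit, we find
\[
\dv_{\bar g}\int_0^Ht\,T_{k-2}(A_t)\bn u\ud t
=-\Phi+\kappa\Big(p\,P(0)-ku\int_0^HtP(t)\ud t\Big).
\]
Integration over $\Sn$ gives \eqref{eq:Pohozaev}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (b), $A^\top\in\overline{\Gamma_{k-1}^+}$. So \eqref{eq:Bk} is an odd polynomial in $H$ with nonnegative coefficients, and $c_0>0$ implies $H>0$. Replacing $g$ by $\lambda^2g$, with $\lambda>0$ constant, multiplies $\mathcal B_k^g$ by $\lambda^{1-2k}$. By Lemma \ref{lem:Bk} we may therefore assume that \eqref{eq:mass} holds at every point of $\Sn$.

The three inequalities in \eqref{eq:chain} now follow, in order, from the three inequalities of Lemma \ref{lem:crossing}. The two equalities are \eqref{eq:Minkowski} with $j=1$ and Proposition \ref{prop:Pohozaev}. The two ends of \eqref{eq:chain} agree, so equality holds in Lemma \ref{lem:crossing} at every point. Hence $\sigma_1(\bar A)=n/2$ and $H=1$, and consequently $\sigma_1(A^\top)=0$. Since $k\ge2$, on $\Sn$ we have
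\[
0\le2\sigma_2(A)=\sigma_1(A)^2-|A|^2=\langle A\nu,\nu\rangle^2-|A|^2\le-|A^\top|^2 .
\]
Thus $A^\top=0$. By the Gauss equation, $\bar g$ has constant sectional curvature $1$, so $(\Sn,\bar g)$ is isometric to the unit sphere.

We finish as in \cite{ChenWei}. The isometry is a conformal diffeomorphism of $\Sn$, so it extends to a M\"obius transformation of $\B$. After pulling $g$ back, we may assume that $w=1$ on $\Sn$. Then $H=1$ means $x\cdot Dw=0$ on $\Sn$. As $R_g=2n\sigma_1(A)\ge0$, the function $v=w^{-(n-1)/2}$ satisfies, for the Euclidean Laplacian,
\[
\Delta v\le0\quad\text{in }\B,\qquad v=1\ \text{ and }\ x\cdot Dv=0\quad\text{on }\Sn .
\]
The divergence theorem gives $\int_\B\Delta v\ud x=0$. Hence $v$ is harmonic, so $v\equiv1$ and $g$ is flat.
\end{proof}

\end{document}
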